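# An elementary proof of the Hickernell–Jiang–Liu–Owen fixed-width confidence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hickernell, Jiang, Liu and Owen proved that their two-stage Monte Carlo algorithm gives a fixed-width confidence interval for a mean, provided the kurtosis is bounded. Their proof rests on a uniform and a nonuniform Berry–Esseen inequality, whose numerically optimized constants are built into the algorithm. We prove the same theorem, for the same algorithm and all parameter values, without either inequality. The tools are one resampling identity, the trapezoid rule and Cauchy–Schwarz. Every constant can be checked by hand.

## 1. Introduction

### The theorem

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Let $Y$ have mean $\mu$ and variance $\sigma^2$. If $\sigma>0$, let $\kappa=E(Y-\mu)^4/\sigma^4$. Fix $\varepsilon>0$, $\alpha\in(0,1)$, $C>1$ and an integer $m\ge2$. Put

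$$a=1-\sqrt{1-\alpha},\qquad K=\frac{m-3}{m-1}+\frac{am}{1-a}\,(1-C^{-2})^2,$$

$$\Delta_n(x)=\frac1{\sqrt n}\min\Big\{0.3328\,(K^{3/4}+0.429),\ \frac{18.1139\,K^{3/4}}{1+x^3}\Big\}.$$

The algorithm of [1] draws $m$ independent copies of $Y$, computes their unbiased sample variance $s^2$, and sets $\hat\sigma=Cs$. It then finds the least $n\ge1$ for which $x=\varepsilon\sqrt n/\hat\sigma$ satisfies

$$\min\{x^{-2},\ 2\Phi(-x)+2\Delta_n(x)\}\le a, \tag{1}$$

taking $n=1$ if $\hat\sigma=0$. In the notation of [1], this is $n=\max(1,\min(N_{\rm Cheb},N_{\rm BE}))$. It returns the mean $\hat\mu$ of $n$ fresh copies of $Y$.

**Theorem 1** ([1, Theorem 5]). *If $\sigma=0$, or if $\sigma>0$ and $\kappa\le K$, then $P(|\hat\mu-\mu|\le\varepsilon)\ge1-\alpha$.*

### Previous work

The only earlier proof I know is that of [1]. Its deduction is short because it imports two difficult results.

* The first entry of $\Delta_n$ is Shevtsova's uniform Berry–Esseen bound [2]. Its proof uses Prawitz's smoothing inequality, estimates of characteristic functions, a separate treatment of small Lyapunov fractions, and a computer optimization.
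* The second entry is the nonuniform bound of Nefedova and Shevtsova [3]. Its method adds truncation, exponential tilting and large deviation estimates. Pinelis [4, §3.1] reports an apparent error in the derivation of this constant. Shevtsova [5] later gave the constant $17.36$, which would also suffice.

Short proofs of the Berry–Esseen theorem with an unspecified constant, such as those in [6], cannot replace these results, because the constants determine $n$. The explicit fourth-moment bounds of [7] are uniform in $x$ and have long remainder terms. The sharp uniform constant of [8] is established only for very large $n$. Kunsch, Novak and Rudolf [9] obtain guarantees under weaker moment assumptions, but for a different algorithm based on medians of means.

### What is new

We replace both imported results by the following inequality, which we prove from scratch.

**Theorem 2.** *Let $X_1,\dots,X_n$ be i.i.d. with $EX_1=0$, $EX_1^2=1$ and $EX_1^4=\kappa<\infty$. Let $W=(X_1+\dots+X_n)/\sqrt n$. For every $x>0$,*

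$$P(|W|>x)\le 2\Phi(-x)+\sqrt{\frac\kappa n}\,\min\Big\{0.95,\ \frac{10}{x^3}\Big\}.$$

This is easier than a Berry–Esseen theorem because it uses the fourth moment and only bounds a two-sided tail from above. That is all Theorem 1 needs. For $\kappa\le K$, its error term is also strictly smaller than $2\Delta_n(x)$.

The simplification concerns the complete argument: Section 3 takes the place of [2], [3] and the results on which they depend. It uses no Fourier analysis, exponential tilting, induction on $n$ or machine computation.

The resampling identity and the differential equation below are Stein's [10]. The use of monotonicity and antisymmetry to handle a jump comes from Shao and Zhang [11]; see [12] for nonuniform versions. The new ingredient is a test function with a flat piece, analysed by the trapezoid rule. The flat piece acts as a continuity correction and makes the constant small enough. Section 2 follows the two-stage argument of [1], with its ingredients proved directly.

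## 2. Theorem 2 implies Theorem 1

If $\sigma=0$, then $\hat\mu=\mu$ almost surely. So let $\sigma>0$, in which case $1\le\kappa\le K$.

**First stage.** With $X_i=(Y_i-\mu)/\sigma$,

$$\frac{s^2}{\sigma^2}-1=\frac1m\sum_i(X_i^2-1)-\frac2{m(m-1)}\sum_{i<j}X_iX_j .$$

The summands are centred and pairwise orthogonal. Hence

$$\operatorname{Var}\frac{s^2}{\sigma^2}=\frac{\kappa-1}m+\frac2{m(m-1)}\le\frac a{1-a}(1-C^{-2})^2 .$$

Thus $U=\hat\sigma^2/\sigma^2-1$ satisfies $EU=C^2-1>0$ and $EU^2\le (EU)^2/(1-a)$. Cauchy–Schwarz gives $(EU)^2\le EU^2\cdot P(U>0)$, so $P(\hat\sigma>\sigma)\ge1-a$.

**Second stage.** We have $0.95\sqrt K<0.6656\,(K^{3/4}+0.429)$, because this holds at $K=1$ and the right side has the larger derivative for $K\ge1$. Also $(1+x^3)\min\{0.95,10/x^3\}\le10.95$. Therefore

$$\sqrt{K/n}\,\min\{0.95,\ 10/x^3\}<2\Delta_n(x). \tag{2}$$

Condition on a first sample with $\hat\sigma>\sigma$. This fixes $n$ and $x$. If $|\hat\mu-\mu|>\varepsilon$, then the standardized sum $W$ of the second sample satisfies $|W|>x$. By Chebyshev's inequality, Theorem 2 and (2), this has probability at most the left side of (1), hence at most $a$. So

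$$P(|\hat\mu-\mu|\le\varepsilon)\ge(1-a)^2=1-\alpha.\qquad\blacksquare$$

## 3. Proof of Theorem 2

Let $Z$ be standard normal. Write $\|\cdot\|$ for the $L^2$ norm and $\operatorname{sd}$ for standard deviation. Fix $x>0$ and put

$$h=n^{-1/2},\qquad \eta=h\sqrt\kappa,\qquad p=P(|Z|>x),\qquad q=P(|W|>x).$$

We must show that $q-p\le\eta\min\{0.95,10/x^3\}$.

### 3.1 Resampling one summand

Let $X=X_1$, and let $X'$ be a further independent copy. Put $D=X-X'$ and $W'=W-hD$. Swapping $X$ and $X'$ preserves the joint law, exchanges $W$ and $W'$, and changes the sign of $D$.

For a bounded Lipschitz function $F$ and a bounded measurable function $G$, define

$$\mathcal E(w,w')=\frac{F(w')-F(w)}{w'-w}-\frac{G(w)+G(w')}2,$$

with $\mathcal E(w,w)=0$. When $G=F'$, this is the error of the trapezoid rule for the average of $G$ between $w$ and $w'$.

Symmetry of the summands, independence of $X'$, and the swap give

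$$E[WF(W)]=\frac1hE[DF(W)]=\frac1{2h}E\big[D\,(F(W)-F(W'))\big],$$

$$\tfrac14E\big[D^2(G(W)+G(W'))\big]=\tfrac12E[D^2G(W)]=\tfrac12E[(X^2+1)G(W)].$$

Subtracting, we obtain

$$E[WF(W)-G(W)]=\tfrac12E[D^2\mathcal E(W,W')]+\tfrac12\operatorname{Cov}(X^2,G(W)). \tag{3}$$

For square-integrable $u(X)$, symmetry and Cauchy–Schwarz also give

$$\operatorname{Cov}(u(X),G(W))=\operatorname{Cov}\Big(\frac1n\sum_iu(X_i),\,G(W)\Big)\le h\operatorname{sd}(u(X))\operatorname{sd}(G(W)). \tag{4}$$

### 3.2 The test function

The functions

$$M(w)=\frac{\Phi(w)-\frac12}{\varphi(w)}=w+\frac{w^3}{3}+\frac{w^5}{3\cdot5}+\cdots,\qquad R(w)=\frac{\Phi(-w)}{\varphi(w)}=\sqrt{\frac\pi2}\,Ee^{-w|Z|}$$

satisfy $M'=wM+1$ and $R'=wR-1$. Choose $y\in(0,x]$ and put

$$\delta=x-y,\qquad c=\frac{R(x)}{R(x)+M(y)},\qquad f=cM(y)=(1-c)R(x).$$

Then $p\le c<1$, with $c=p$ when $y=x$. Let $F$ be the odd continuous function with

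$$F=cM\ \text{ on }[0,y],\qquad F=f\ \text{ on }[y,x],\qquad F=(1-c)R\ \text{ on }[x,\infty).$$

Define

$$G(w)=wF(w)+c-\mathbf 1_{\{|w|>x\}}.$$

With this choice, **the left side of (3) equals $q-c$.**

Put $d=-(1-c)R'(x)=1-c-xf$ and $L=-(1-c)R'''(x)$. The formulas for $M$ and $R$ show the following.

* $G$ is even, and $G=F'$ for $|w|<y$ and for $|w|>x$.
* $G$ is convex on $[-y,y]$, and increases on $[0,x]$ from $c$ to $1-d$.
* On $(x,\infty)$, $G$ increases from $-d$ to $0$, and $G''\ge-L$.

We also need the bounds

$$d\le f\le G(y),\qquad L\le1.6f,\qquad d\le 1/e,\qquad L\le1/e. \tag{5}$$

To prove them, note that $f,d,L$ equal $(1-c)\sqrt{\pi/2}\;E[|Z|^ke^{-x|Z|}]$ for $k=0,1,3$, respectively. An increasing and a decreasing function of $|Z|$ have nonpositive covariance. Hence $d\le fE|Z|\le f$ and $L\le fE|Z|^3\le1.6f$.

Next, $1-c\le1-p\le x\sqrt{2/\pi}$ and $x|Z|e^{-x|Z|}\le1/e$. These give $d\le1/e$ and $L\le EZ^2/e=1/e$. Finally, multiplying the inequalities $f=\int_0^yG\le yG(y)$ and $yf\le G(y)$ gives $f\le G(y)$.

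### 3.3 The main estimate

Set

$$H=G(y)+d=1-\delta f\in(0,1],\qquad b=\frac{G(0)+G(y)}2=c+\frac{yf}2,\qquad \theta=\frac{\delta b}{Hh}.$$

The first lemma bounds the cost of the flat piece. The second shows how it reduces the trapezoid error.

**Lemma 3.** $c-p\le2\varphi(0)\,\delta b$.

*Proof.* Integration by parts gives $E[ZF(Z)]=EF'(Z)$. Therefore

$$c-p=E[G(Z)-F'(Z)]=2\int_y^x\varphi G.$$

On $(0,y)$ we have $(\varphi G)'=\varphi F$. On $(y,x)$ we have $(\varphi G)'=\varphi\cdot(f-wG)\le0$, since $f\le yG(y)$. So on $[y,x]$,

$$\varphi G\le\varphi(0)\Big(c+\int_0^yF\Big)\le\varphi(0)\,b,$$

where the last step uses the convexity of $F$ on $[0,y]$. $\square$

**Lemma 4.** *Let $T(w)=\operatorname{sgn}(w)\mathbf 1_{\{|w|>x\}}$. If $\ell=|w'-w|>0$, then*

$$\mathcal E(w,w')\le|T(w')-T(w)|\,\Big(\frac H2-\frac{\delta b}\ell\Big)_++\frac{L\ell^2}{12}.$$

*Proof.* Assume $w<w'$. Let $G_0$ equal $-d$ on $[-x,x]$ and $G$ elsewhere. It is continuous, and its derivative jumps upward at $\pm x$, so $G_0(t)+Lt^2/2$ is convex. The trapezoid rule overestimates integrals of convex functions. Hence

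$$\frac1\ell\int_w^{w'}G_0-\frac{G_0(w)+G_0(w')}2\le\frac{L\ell^2}{12}.$$

Put $G_1=G-G_0=(G+d)\mathbf 1_{[-x,x]}\ge0$ and $k=T(w')-T(w)$. It remains to show that

$$J:=\int_w^{w'}(F'-G_0)-\frac\ell2\big(G_1(w)+G_1(w')\big)\le k\Big(\frac{H\ell}2-\delta b\Big)_+ .$$

The integrand equals $G\,\mathbf 1_{[-y,y]}+d\,\mathbf 1_{[-x,x]}$ almost everywhere.

If $[w,w']$ misses $[-x,x]$, then $J=0$. If it meets $[-x,x]$ but misses $[-y,y]$, then the integral is at most $d\ell$. At one endpoint $G_1\ge G(y)+d\ge2d$, so $J\le0$.

Otherwise write $[w,w']\cap[-y,y]=[v,v']$ and $S=G(v)+G(v')$. Now $k$ counts the endpoints $w,w'$ lying outside $[-x,x]$, so $v'-v\le\ell-k\delta$. By convexity, the integral is at most $(\ell-k\delta)S/2+d\ell$.

If $|w|\le x$, then $G_1(w)\ge G(v)+d$. If $|w|>x$, then $G_1(w)=0=G(v)+d-H$. The same holds for $w'$ and $v'$. Thus $G_1(w)+G_1(w')\ge S+2d-kH$, and

$$J\le k\,(H\ell-\delta S)/2.$$

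If $k\ge1$, one of $v,v'$ is $\pm y$, so $S\ge G(0)+G(y)=2b$. $\square$

Now let $A=(|X|-\theta)_+$ and $A'=(|X'|-\theta)_+$, so that $(|D|-2\theta)_+\le A+A'$. Since $T$ is nondecreasing,

$$|D|\,|T(W)-T(W')|=D\,(T(W)-T(W')).$$

Apply Lemma 4 with $\ell=h|D|$, and use $ED^4=2\kappa+6$:

$$\tfrac12E[D^2\mathcal E(W,W')]\le\frac H4E\big[D(A+A')(T(W)-T(W'))\big]+\frac{Lh^2(\kappa+3)}{12}.$$

By the swap, the expectation on the right equals $2E[D(A+A')T(W)]$. Integrating out $X'$ turns this into $2\operatorname{Cov}(X(A+EA),T(W))$.

Write $g=\|X(A+EA)\|$ and $\gamma=\operatorname{sd}(G(W))$, and note that $\|T(W)\|=\sqrt q$. Combining (3), (4) and Lemma 3 gives, for every $y\in(0,x]$,

$$\boxed{\,q-p\le2\varphi(0)\,\theta Hh+\frac h2\Big(Hg\sqrt q+\gamma\sqrt{\kappa-1}\Big)+\frac{Lh^2(\kappa+3)}{12}.\,} \tag{6}$$

The two bounds in Theorem 2 come from the choices $\theta=\frac12$ and $\theta=0$.

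### 3.4 The bound $q-p\le0.95\,\eta$

We may assume $0.95\eta<1-p$, since otherwise the bound is trivial. As $1-p\le\min\{1,0.8x\}$, this gives $\eta<1/0.95$ and $x>h$.

The number $\theta$ depends continuously on $y$. It vanishes at $y=x$ and tends to $x/h>1$ as $y\to0$. Choose $y$ so that $\theta=\frac12$.

Then $A\le X^2/2$, so $EA\le\frac12$. Expanding the square gives

$$g^2\le E\big[X^2(A^2+A)+A/2\big]\le EX^4=\kappa,$$

because $A^2+A=X^2-\frac14$ whenever $A>0$.

Since $b\le H$, we have $h\le2\delta$. By (5), $Lh\le3.2\,\delta f=3.2(1-H)$. So the last term of (6) is at most $L\eta^2/12+0.8h(1-H)$, and

$$q-p\le hH\Big[\varphi(0)+\frac{\sqrt q}2\sqrt\kappa+\frac\gamma2\sqrt{\kappa-1}\Big]+h(1-H)\Big[0.8+\frac\gamma2\sqrt{\kappa-1}\Big]+\frac{L\eta^2}{12}.$$

Both brackets are at most $0.915\sqrt\kappa$, as we now check.

For the first, $|G+d/2|$ is at most $1$ on $[-x,x]$ and at most $d/2$ elsewhere. Hence $q+\gamma^2\le1+d^2/4\le1.034$. Cauchy–Schwarz against the vector $(1,\sqrt\kappa,\sqrt{\kappa-1})$ bounds the bracket by

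$$\sqrt{\frac1{2\pi}+\frac{1.034}4}\;\sqrt{2\kappa}<0.915\sqrt\kappa .$$

For the second, $G$ takes values in $[-d,1-d]$, so $\gamma\le\frac12$. Cauchy–Schwarz bounds the bracket by $\sqrt{0.64+1/16}\,\sqrt\kappa<0.915\sqrt\kappa$.

Finally, $L\eta/12\le1/(12\cdot0.95\,e)<0.035$. Thus $q-p\le0.95\,\eta$.

### 3.5 The bound $q-p\le10\,\eta/x^3$

By §3.4 we may assume $x\ge2$. Note that $EW^4=3+(\kappa-3)/n\le3+\eta^2$. If $x\eta\ge\frac13$, Markov's inequality already gives

$$q\le\min\Big\{\frac1{x^2},\frac{3+\eta^2}{x^4}\Big\}\le\frac3{x^4}+\min\Big\{\frac1{x^2},\frac{\eta^2}{x^4}\Big\}\le\frac3{x^4}+\frac\eta{x^3}\le\frac{10\eta}{x^3}.$$

So let $x\eta<\frac13$, which implies $\eta<\frac16$.

Let $\bar w$ denote $w$ clipped to $[-x,x]$, and put $\tau=\|\bar W^3\|$. For the pair of functions $(\bar w^5,5\bar w^4)$ we have $\mathcal E\le0$, because $t^4$ is convex and clipping is nondecreasing and $1$-Lipschitz. Applying (3) and (4) to this pair gives

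$$\tau^2\le E[W\bar W^5]\le5EW^4+\tfrac52\eta\,\|\bar W^4\|\le5(3+\eta^2)+\tfrac52\eta x\tau\le16+\tau.$$

Hence $\tau<5$, and $\sqrt q\le\tau/x^3\le5/x^3$.

Return to the functions $F,G$ of §3.2, now with $y=x$. Then $c=p$, $\theta=0$, $H=1$ and $g\le\sqrt\kappa+1\le2\sqrt\kappa$. So (6) gives

$$q-p\le\eta\Big(\sqrt q+\frac\gamma2+\frac{L\eta}3\Big). \tag{7}$$

On $[-x,x]$ we have $G(w)=p(1+w^2+w^4/3+\cdots)$, a series with nonnegative coefficients. Its terms of degree at least $4$ sum to at most $(w/x)^4G(x)\le|w/x|^3$. Outside $[-x,x]$ we have $|G|\le1$. Therefore

$$|G(W)|\le p(1+W^2)+|\bar W|^3/x^3 .$$

Since $\|1+W^2\|\le3$ and $p\le3/x^4\le1.5/x^3$, we obtain $\gamma\le9.5/x^3$. Also

$$L\le\int_0^\infty t^3e^{-xt}\,dt=\frac6{x^4}\le\frac3{x^3}.$$

Substituting in (7),

$$q-p\le\frac\eta{x^3}\Big(5+4.75+\frac16\Big)<\frac{10\eta}{x^3}.$$

This proves Theorem 2, and with it Theorem 1. $\blacksquare$

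## 4. Remarks

1. Section 2 applies to every $n$ that is determined by the first sample and satisfies (1). The left side of (1) decreases with $n$, so the proof also covers the variant in [1] that enforces $n\ge m$. The cubature result [1, Corollary 1] is the special case in which $Y$ is a function of a random vector.

2. The same proof shows that Theorem 1 remains true when $2\Delta_n(x)$ in (1) is replaced by the smaller quantity $\sqrt{K/n}\,\min\{0.95,10/x^3\}$. The resulting algorithm never takes more samples than the original.

3. The constant $0.95$ in Theorem 2 cannot be lowered below $\sqrt{2/\pi}\approx0.798$. For symmetric signs, odd $n$ and $x$ just below $n^{-1/2}$, we have $\kappa=1$ and $q=1$, while $1-p\sim\sqrt{2/(\pi n)}$.
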